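\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\SF}{\operatorname{SF}}

\title{Prize-Collecting Steiner Forest:\\A Transfer Framework and a Guarantee Below Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In prize-collecting Steiner forest, each terminal pair is either connected or
rejected for a penalty, and the goal is to minimize edge length plus penalty.
The best known approximation factor is $2$, although ordinary Steiner forest
can now be approximated below $2$. We prove that every such improvement carries
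over. A $(2-\eta)$-approximation for Steiner forest gives a
$(2-\eta^4/8424)$-approximation for the prize-collecting problem, even with
monotone submodular penalties. With the algorithm of Gupta and Traub, the factor
is less than $2-10^{-13}$.

The reduction has two parts. The first selects the pairs to connect. It grows
moats for a small fraction of each pair's distance and charges a spanning forest
of the pairs that run between moats. The result beats $2$ on the optimum's
length, but has a large coefficient on its penalty. The second part removes this
coefficient. A threshold-coverage function compares our rejected set with that
of the optimum. Either the known factor-$2$ recursion has slack, or a computable
set of pairs can be prepaid so that little optimal penalty remains.

The reduction is deterministic and calls the Steiner forest algorithm once.
The selection step also gives a bicriteria guarantee for Steiner forest with
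outliers.
\end{abstract}

\section{Introduction}
Prize-collecting Steiner forest asks which terminal pairs to connect and which
edges to buy. Each pair left unconnected incurs a penalty. The objective is the
total length of the edges plus the penalty of the rejected pairs. When all
penalties are very large, this is the Steiner forest problem.

For three decades the best factor for Steiner forest was $2$~\cite{AKR,GW}.
Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi reached the same factor
with penalties~\cite{PCSF}. They then broke the barrier without
penalties~\cite{ASF}, and Gupta and Traub~\cite{GT} improved that result to
$1.994$. To our knowledge, the factor with penalties has remained at $2$. Can
the barrier also be broken when the algorithm must choose the pairs to serve?

A natural plan is to select pairs by moat growth and pass them to a Steiner
forest algorithm. It meets two obstacles. First, a pair can look free during
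growth and still be expensive to require. Take a path of $199$ unit edges, each
of which is also a terminal pair. Give large penalties to the $100$ odd edges and
tiny penalties to the $99$ even edges. Moats paid for by the first group connect
the second group as well. Requiring every pair that was connected raises the
Steiner forest optimum from $100$ to $199$. Second, a selection rule that keeps
almost all valuable pairs also keeps some that the optimum rejects, at a cost
many times their penalty. It is useful only when the optimum pays little penalty.

We remove the first obstacle with a new charging rule, and the second with a
transfer theorem. The theorem takes any algorithm whose coefficient on length is
below $2$, however large its constant coefficient on penalty. It returns an
algorithm with a single factor below $2$.

\subsection{Results}
The input is a connected graph $G=(V,E)$ with rational lengths $c\ge0$ and a set
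$D$ of \emph{demands}. Demand $i$ has two distinct terminals $s_i,s_i'$. The
penalty $\pi:2^D\to\mathbb Q_{\ge0}$ is monotone and submodular, has
$\pi(\varnothing)=0$, and is given by a value oracle with answers of polynomial
length. The standard problem is the additive case $\pi(A)=\sum_{i\in A}\pi_i$.
A \emph{solution} $(F,R)$ consists of $F\subseteq E$ and $R\subseteq D$ such that
$F$ connects every demand outside $R$. Its cost is $c(F)+\pi(R)$, and $\OPT$ is
the least cost. Assuming connectivity is harmless, since added edges of length
$2\pi(D)+1$ appear in no solution of cost at most $2\OPT$.

\begin{theorem}[Three guarantees]\label{thm:results}
Suppose Steiner forest has a polynomial-time $(2-\eta)$-approximation, for a
rational $0<\eta\le1$. Deterministic polynomial-time reductions give the
following.
\begin{enumerate}
\item A $(2-\eta^4/8424)$-approximation for prize-collecting Steiner forest.
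\item The same factor for monotone submodular penalties.
\item For an integer $q\ge1$ and a fixed rational $0<\sigma\le1$, a forest of
length at most $(2-\eta)(1+12\sigma)L_q$ that leaves at most $(2+\sigma^{-2})q$
demands unconnected. Here $L_q$ is the least length needed to connect all but
$q$ demands.
\end{enumerate}
\end{theorem}

The only approximation result we use without proof is that of Gupta and
Traub~\cite{GT}: \emph{Steiner forest has a polynomial-time
$1.994$-approximation.} It gives $\eta=0.006$ and
$\eta^4/8424>1.5\cdot10^{-13}$.

\begin{table}[t]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Model & Earlier guarantee & This paper\\
\midrule
Additive penalties & $2$~\cite{PCSF} & $<2-10^{-13}$\\
Submodular penalties & $2$~\cite{Asub} & $<2-10^{-13}$\\
$q$ outliers, relaxed to $O_\varepsilon(q)$ & $2+\varepsilon$ & $1.994+\varepsilon$\\
\bottomrule
\end{tabular}
\caption{Guarantees for Steiner forest with rejected demands. The last row is
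bicriteria. Its earlier bound is the standard threshold rounding
of~\cite{BGSW} followed by~\cite{AKR}.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} lists the resulting bounds. The numerical gain in the
first two rows is very small, and we have not optimized it. These rows show that
$2$ is not the approximation threshold, and they improve with any further
progress on Steiner forest. All comparisons are with the integral optimum.

\subsection{The transfer mechanism}
Fix an optimum $(F^\star,R^\star)$. The algorithm combines three steps.

\paragraph{Select the demands before connecting them.}
At each moment of moat growth, the pending demands form a graph on the moats.
We charge a spanning forest of this graph and reject demands whose budgets run
out. If demands of $R^\star$ tie together parts that $F^\star$ leaves separate,
some of them lie in that forest and must pay. A demand stops growing after a
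small fraction of its distance, so joining the optimum's trees inside the moats
is cheap. Running the Steiner forest algorithm on the surviving demands costs at
most
\begin{equation}\label{eq:intro}
 (2-a)\,c(F^\star)+b\,\pi(R^\star),\qquad a=\eta/2,\quad b=162/\eta^2 .
\end{equation}

\paragraph{Compare two rejected sets.}
A separate growth run defines $y[A]$, the moat mass that is not needed by any
demand outside $A$. At each time threshold, the moats that are still needed form
a coverage function of the served set. Hence $y[\cdot]$ is supermodular. The run
keeps $y[A]\le\pi(A)$ for all $A$. Put
\[
 \Delta=\pi(R^\star)-y[R^\star].
\]
The factor-$2$ recursion turns out to cost at most $2\OPT-\Delta$. If $\Delta$ is
small, supermodularity places almost all of the penalty of $R^\star$ inside a
computable set $Q^+$ with $y[Q^+]\ge(1-\varepsilon)\pi(Q^+)$.

\paragraph{Prepay the nearly tight set.}
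We reject $Q^+$ and apply~\eqref{eq:intro} to what remains. The coefficient $b$
now multiplies a penalty of at most $\Delta/\varepsilon$. Prepaying leaves a
deficit of at most $\varepsilon\pi(Q^+)$ that the moats do not cover. A joint
bound on the moats and the residual optimum shows that the saving $a$ absorbs it.

\subsection{Related work and the resulting contribution}
\paragraph{Threshold coverage and joint certificates.}
Luo~\cite{Luo} transfers full-service guarantees for facility location to the
setting with outliers. That work writes the service cost as an integral of
coverage deficits, uses supermodularity to compare different served sets, and
absorbs unpaid costs through a joint certificate and prepayment. Our analysis has
analogous steps. Our thresholds are growth times and our covered objects are moats.
Supermodularity locates the optimum's rejected set, whereas in~\cite{Luo} it
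drives greedy additions.

\paragraph{Prize-collecting forests.}
Hajiaghayi and Jain~\cite{HJ} gave factors $3$ and $2.54$. Sharma, Swamy, and
Williamson~\cite{SSW} extended them to submodular penalties on families of cuts,
a model more general than ours. The constraints $y[A]\le\pi(A)$ come from these
papers. The natural linear program has integrality gap at least
$9/4$~\cite{KOP}. Ahmadi et al.~\cite{PCSF,Asub} nevertheless obtain $2$, by
paying for the tight demands and recursing. Lemmas~\ref{lem:joint}
and~\ref{lem:two} use their recursion and their deletion of edges that cross a
moat alone. We state the bound for an arbitrary prepaid set and retain the term
$\Delta$. These two changes make the transfer possible.

\paragraph{From full service to penalties.}
Archer, Bateni, Hajiaghayi, and Karloff~\cite{ABHK} broke the factor $2$ for
prize-collecting Steiner \emph{tree}. They select terminals by moat growth, call
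a Steiner tree algorithm when the optimal penalty is small, and use the
primal-dual solution otherwise. Our two cases descend from theirs. Their
selection relies on every terminal being connected to one root, and the path
above shows what fails for forests. The spanning-forest charge takes the place
of the root.

\paragraph{Timed growth.}
Deadlines proportional to a pair's distance appear in K\"onemann, Leonardi, and
Sch\"afer~\cite{KLS}. Bateni, Hajiaghayi, and Marx~\cite{BHM} use growth with
scaled budgets to group nearby parts of a Steiner forest instance. Terminals
that meet while both are active are studied in~\cite{ASF,GT}.
Lemma~\ref{lem:glue} is a pruning argument in this tradition, based on the
degree count of~\cite{AKR,GW}.

\paragraph{Organization.}
Section~\ref{sec:transfer} proves the transfer theorem. Section~\ref{sec:select}
gives the selection procedure, and Section~\ref{sec:finish} derives the three
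guarantees. The appendices prove the pruning lemma and the running-time bounds.

\section{A transfer theorem for large penalty coefficients}\label{sec:transfer}
Write $n=|V|$ and $k=|D|$, and let $\delta(S)$ be the set of edges leaving
$S\subseteq V$. The set $S$ \emph{separates} a demand if it contains exactly one
of its terminals. Let $D(S)$ be the set of all demands that $S$ separates.

To \emph{prepay} $A\subseteq D$ is to reject $A$ and pass to the \emph{residual
instance}. This instance has demands $D\setminus A$ and penalty
$A'\mapsto\pi(A\cup A')-\pi(A)$, which is again monotone and submodular, and is
additive if $\pi$ is. A residual solution gives an original solution whose cost
is larger by exactly $\pi(A)$.

\paragraph{Moat growth.}
Both of our growth runs have the following form. They maintain a partition of
$V$ into \emph{components}, a set of \emph{open} demands, and numbers $y_S\ge0$.
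Initially the components are singletons, every demand is open, and $y=0$. A
component is \emph{active} if it separates an open demand. Between events, the
clock $t$ and the value $y_S$ of each active component increase at unit rate.

When an edge $e$ between two components satisfies
$\sum_{S:e\in\delta(S)}y_S=c_e$, we buy it and merge the components. Every open
demand with both terminals in the new component is then closed, and is called
\emph{joined}. Each run adds its own rules for closing demands. A closed demand
never reopens. Simultaneous events are handled one at a time in a fixed order,
and the run ends when no demand is open. Thus the terminals of an open demand lie
in two different active components, and
\begin{equation}\label{eq:packing}
 \sum_{S:\,e\in\delta(S)}y_S\le c_e\quad(e\in E),
 \qquad\text{with equality on bought edges.}
\end{equation}
A \emph{moat} is a set $S$ with $y_S>0$. The total mass $Y=\sum_Sy_S$ is the
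integral over time of the number of active components.

Given $H\subseteq E$, a \emph{group} at time $t$ is a connected component of the
graph on $V$ formed by $H$ and the edges bought so far. Let $g_H(t)$ count the
groups that contain an active component.

\begin{lemma}[Pruning relative to a given edge set]\label{lem:glue}
For every run and every $H\subseteq E$, there is a set $Z$ of bought edges with
$c(Z)\le2\int g_H(t)\,dt$ such that $H\cup Z$ connects
\begin{enumerate}
\item the terminals of every joined demand, and
\item any two vertices that, at some moment, lie in the same component and are
terminals of open demands.
\end{enumerate}
For $H=\varnothing$, the set $Z$ can be computed in polynomial time and
$c(Z)\le2Y$.
\end{lemma}
The proof is in Appendix~\ref{app:glue}.

\paragraph{Rejection through threshold coverage.}
For $A\subseteq D$, define
\begin{equation}\label{eq:coverage}
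 y[A]=\sum_{S:\,D(S)\subseteq A}y_S
 =\int\Bigl(|\mathcal M_t|-
 \bigl|\{S\in\mathcal M_t:D(S)\cap(D\setminus A)\ne\varnothing\}\bigr|\Bigr)\,dt,
\end{equation}
where $\mathcal M_t$ is the set of active components at time $t$. For each $t$,
the subtracted term is a coverage function of the served set $D\setminus A$.
Therefore $y[\cdot]$ is supermodular. It is also monotone, with
$y[\varnothing]=0$ and $y[D]=Y$.

\paragraph{The certificate run.}
This run maintains
\begin{equation}\label{eq:budget}
 y[A]\le\pi(A)\qquad(A\subseteq D).
\end{equation}
Call $A$ \emph{tight} if equality holds. The function $\pi(\cdot)-y[\cdot]$ is
nonnegative and submodular, so there is a unique maximal tight set $Q$. The
additional rule is to close every demand as soon as it belongs to $Q$.

An active component separates an open demand, which lies outside $Q$. Its growth
therefore changes $y[A]$ for no tight $A$. So the run can always continue until
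the next event, tight sets stay tight, and $Q$ only grows. From now on, $y$ and
$Q$ denote the final values. Every demand outside $Q$ was joined. By
Lemma~\ref{lem:glue} with $H=\varnothing$, we obtain a solution $(Z,Q)$ with
\begin{equation}\label{eq:first}
 c(Z)+\pi(Q)\le2Y+y[Q].
\end{equation}

Fix an optimum $(F^\star,R^\star)$, and put
\[
 L=c(F^\star),\qquad \Pi=\pi(R^\star),\qquad \Delta=\Pi-y[R^\star]\ge0 .
\]

\begin{lemma}[Joint certificate]\label{lem:joint}
For every $A\subseteq D$, the residual instance after prepaying $A$ has a
solution of length $\ell_A$ and penalty $p_A$ such that
\begin{equation}\label{eq:joint}
 p_A\le\Pi-\pi(A\cap R^\star),\qquad
 Y+y[A]+\ell_A+p_A\le2\OPT-\Delta .
\end{equation}
\end{lemma}
\begin{proof}
Write $y[\cdot]=y_0[\cdot]+y_1[\cdot]+y_2[\cdot]$, according to whether a moat is
crossed by no edge, exactly one edge, or at least two edges of $F^\star$.
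By~\eqref{eq:packing},
\begin{equation}\label{eq:cross}
 y_1[D]+2y_2[D]\le L .
\end{equation}

Delete from $F^\star$ every edge that is the only edge of $F^\star$ leaving some
moat $S$ with $D(S)\subseteq A$. A demand outside $A\cup R^\star$ has a simple
path in $F^\star$. Such a moat $S$ does not separate this demand, so the path has
an even number of edges in $\delta(S)$. It therefore avoids the deleted edge.
Hence the remaining edges, with rejected set $R^\star\setminus A$, form a residual
solution.

Each moat counted by $y_1[A]$ is crossed by a deleted edge,
so~\eqref{eq:packing} gives $\ell_A\le L-y_1[A]$. Submodularity gives
$p_A=\pi(A\cup R^\star)-\pi(A)\le\Pi-\pi(A\cap R^\star)$.

A moat that $F^\star$ does not cross separates only demands of $R^\star$. Thus
$y_0[D]\le y[R^\star]=\Pi-\Delta$ and, by~\eqref{eq:budget},
\[
 y_0[A]\le y[A\cap R^\star]\le\pi(A\cap R^\star)\le\Pi-p_A .
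\]
Consequently
\begin{align*}
 Y&\le(\Pi-\Delta)+y_1[D]+y_2[D],\\
 y[A]&\le(\Pi-p_A)+(L-\ell_A)+y_2[D].
\end{align*}
Add the two lines and use~\eqref{eq:cross}.
\end{proof}

Let $\mathcal B$ be the following recursive algorithm. It performs the
certificate run and forms $(Z,Q)$. If $Q\ne\varnothing$, it also prepays $Q$ and
applies $\mathcal B$ to the residual instance. It returns the cheaper solution.

\begin{lemma}[Factor two with slack]\label{lem:two}
The solution returned by $\mathcal B$ costs at most $2\OPT-\Delta$.
\end{lemma}
\begin{proof}
We use induction on $k$. If $Q=\varnothing$, apply Lemma~\ref{lem:joint} with
$A=\varnothing$. Since $\ell_\varnothing+p_\varnothing\ge\OPT$, it gives
$Y\le\OPT-\Delta$, and~\eqref{eq:first} proves the claim.

Otherwise the residual instance has fewer demands, and $\mathcal B$ is a
$2$-approximation on it. The second solution costs at most
$y[Q]+2(\ell_Q+p_Q)$. Averaging this with~\eqref{eq:first} gives
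$Y+y[Q]+\ell_Q+p_Q$, which is at most $2\OPT-\Delta$ by~\eqref{eq:joint}.
\end{proof}

\paragraph{Locating the optimum's rejected set.}
For $0<\varepsilon<1$, define
\[
 \varphi(A)=y[A]-(1-\varepsilon)\pi(A).
\]
This function is supermodular, and $\varphi(A)\le\varepsilon\pi(A)$
by~\eqref{eq:budget}. Compute a maximizer of $\varphi$, and let $Q^+$ be its union
with $Q$.

\begin{lemma}[The nearly tight set]\label{lem:near}
The set $Q^+$ satisfies $\pi(Q^+)\le y[Q^+]/(1-\varepsilon)$ and
$p_{Q^+}\le\Delta/\varepsilon$.
\end{lemma}
\begin{proof}
Let $A$ be the computed maximizer. Since $Q$ is tight,
$\varphi(Q)=\varepsilon\pi(Q)\ge\varepsilon\pi(A\cap Q)\ge\varphi(A\cap Q)$.
Supermodularity then gives $\varphi(A\cup Q)\ge\varphi(A)$, so $Q^+$ is also a
maximizer. In particular $\varphi(Q^+)\ge\varphi(\varnothing)=0$, which is the
first claim.

For the second, supermodularity and the maximality of $\varphi(Q^+)$ give
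\[
 \varepsilon\pi(Q^+\cap R^\star)\ge\varphi(Q^+\cap R^\star)
 \ge\varphi(R^\star)+\varphi(Q^+)-\varphi(Q^+\cup R^\star)
 \ge\varphi(R^\star)=\varepsilon\Pi-\Delta .
\]
Now use the first inequality of~\eqref{eq:joint}.
\end{proof}

\begin{theorem}[Penalty transfer]\label{thm:transfer}
Let $0<a\le1/2$ be rational and let $b\ge2$. Suppose a polynomial-time algorithm
$\mathcal A$ returns, on every instance, a solution of cost at most
$(2-a)c(F)+b\pi(R)$ for every solution $(F,R)$ of that instance. Then there is a
polynomial-time algorithm with approximation factor
\[
 2-\frac{a^2}{13b}.
\]
It is deterministic apart from one call to $\mathcal A$.
\end{theorem}
\begin{proof}
Set $\varepsilon=a/(4+a)$, so that $1/(1-\varepsilon)=1+a/4$. Run $\mathcal B$.
Using its first certificate run, also prepay $Q^+$ and apply $\mathcal A$ to the
residual instance. Let $\ALG$ be the cost of the cheaper result.

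Put $u=y[Q^+]$ and $\ell=\ell_{Q^+}$. Monotonicity gives $y[Q]\le u\le Y$.
By~\eqref{eq:first} and Lemma~\ref{lem:near}, respectively,
\begin{align*}
 \ALG&\le2Y+u,\\
 \ALG&\le\Bigl(1+\frac a4\Bigr)u+(2-a)\ell+\frac{(4+a)b}{a}\,\Delta .
\end{align*}
Multiply the first line by $1-3a/4$ and add the second:
\[
 \Bigl(2-\frac{3a}4\Bigr)\ALG
 \le\Bigl(2-\frac{3a}2\Bigr)Y+\Bigl(2-\frac a2\Bigr)u+(2-a)\ell
 +\frac{(4+a)b}{a}\,\Delta .
\]
Because $u\le Y$, the first three terms on the right sum to at most
$(2-a)(Y+u+\ell)$. By Lemma~\ref{lem:joint}, this is at most $(4-2a)\OPT$.
For $a\le1/2$ we have $4-2a\le(2-a/4)(2-3a/4)$ and $4+a\le3(2-3a/4)$. Hence
\begin{equation}\label{eq:small}
 \ALG\le\Bigl(2-\frac a4\Bigr)\OPT+\frac{3b}{a}\,\Delta .
\end{equation}

Let $\gamma=a^2/(13b)$. If $\Delta\ge\gamma\OPT$, Lemma~\ref{lem:two} gives
$\ALG\le(2-\gamma)\OPT$. Otherwise~\eqref{eq:small} gives
\[
 \ALG\le\Bigl(2-\frac a4+\frac{3a}{13}\Bigr)\OPT
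 =\Bigl(2-\frac a{52}\Bigr)\OPT\le(2-\gamma)\OPT,
\]
where the last step uses $b\ge4a$. The algorithm does not need to know $\Delta$.
Appendix~\ref{app:time} verifies the running time.
\end{proof}

It remains to construct $\mathcal A$. The next section chooses the demands that
it passes to the Steiner forest algorithm.

\section{Demand selection: charging a spanning forest}\label{sec:select}
Fix rational parameters $0<\sigma\le1$ and $K>0$. Let $d_i$ be the distance in
$G$ between the terminals of demand $i$. For $X\subseteq D$, let $\SF(X)$ be the
least length of an edge set that connects every demand of $X$.

\paragraph{Charges.}
The \emph{selection run} is a new moat growth, independent of the certificate
run. It keeps a charge $z_i$ for each demand, initially zero. Let $\Gamma_t$ be
the multigraph whose nodes are the active components at time $t$. Its edges are
the open demands, each joining the components of its two terminals. No node of
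$\Gamma_t$ is isolated. After each event, choose a maximal forest $B_t$ of
$\Gamma_t$. Until the next event, increase $z_i$ at unit rate for every
$i\in B_t$.

\paragraph{Budgets and deadlines.}
The run maintains
\begin{equation}\label{eq:charge}
 z(A)\le K\pi(A)\qquad(A\subseteq D).
\end{equation}
By submodularity there is a unique maximal set $N$ for which equality holds.
Besides being joined, an open demand $i$ can close in two ways:
\begin{enumerate}
\item it enters $N$; or
\item the clock reaches its \emph{deadline} $\sigma d_i$.
\end{enumerate}
Only open demands are charged, and they lie outside $N$. Hence the run can always
continue until the next event, and $N$ only grows. The output is the final set
$N$. Every demand outside it was joined or was closed by its deadline.

\begin{theorem}[Selection]\label{thm:select}
The selection run takes polynomial time. For every solution $(F,R)$, with
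$L=c(F)$ and $\Pi=\pi(R)$, its output satisfies
\begin{align}
 \pi(N)&\le\frac LK+2\Pi,\label{eq:rejected}\\
 \SF(D\setminus N)&\le(1+2\sigma)L+\Bigl(4+\frac1\sigma\Bigr)K\Pi .\label{eq:kept}
\end{align}
\end{theorem}
\begin{proof}
The running time is treated in Appendix~\ref{app:time}. Below, $t$ is a time at
which no event occurs. Put $j(t)=|B_t\cap R|$. By~\eqref{eq:charge},
\begin{equation}\label{eq:j}
 \int j(t)\,dt=z(R)\le K\Pi .
\end{equation}
Call an active component \emph{supported} if it separates an open demand outside
$R$. Every active component is incident to an edge of $B_t$, and for an
unsupported component this edge lies in $R$. So there are at most $2j(t)$
unsupported active components.

\smallskip\noindent\emph{The rejected penalty.}
A supported component is crossed by $F$. By~\eqref{eq:packing}, the total growth
of supported components is at most $L$. Together with~\eqref{eq:j}, this gives
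$Y\le L+2K\Pi$. The forest $B_t$ has fewer edges than there are active
components. Therefore
\[
 K\pi(N)=z(N)\le\int|B_t|\,dt\le Y\le L+2K\Pi,
\]
which proves~\eqref{eq:rejected}.

\smallskip\noindent\emph{Connections inside moats.}
Apply Lemma~\ref{lem:glue} with $H=F$. Suppose a group contains a supported
component at time $t$, and let $i\notin R$ be an open demand that this component
separates. Since $i$ is open, $t\le\sigma d_i$. The connected component $C$ of $F$
that connects $i$ lies in the group and has $c(C)\ge d_i\ge t/\sigma$. Different
groups contain different components of $F$. Thus
\[
 g_F(t)\le\bigl|\{C\text{ a connected component of }F:\sigma c(C)\ge t\}\bigr|+2j(t).
\]
The first term integrates to $\sigma L$. The lemma gives a set $Z$ with
\begin{equation}\label{eq:gluecost}
 c(Z)\le2\sigma L+4K\Pi .
\end{equation}
Let $F'=F\cup Z$. It connects every joined demand and every demand outside $R$.
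At each time, it also connects all terminals of open demands that lie in any one
active component.

\smallskip\noindent\emph{Demands closed by their deadlines.}
Start from $F'$ and scan the demands that were closed by their deadlines. If the
current edge set does not connect the scanned demand, add a shortest path between
its terminals. Let $I$ be the set of demands that receive a path. The final edge
set connects every demand outside $N$, and its length is at most
$c(F')+\sum_{i\in I}d_i$.

Let $\widehat\Gamma$ be the multigraph whose nodes are the connected components of
$(V,F')$ and whose edges are all the demands. The set $I$ is acyclic in
$\widehat\Gamma$, because each of its demands was unconnected after the earlier
paths had been added.

Fix $t$ and put $I_t=\{i\in I:\sigma d_i>t\}$. These demands are open at time
$t$, so each has its endpoints connected by $B_t$ in $\Gamma_t$. Map each active
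component to the node of $\widehat\Gamma$ that contains its terminals of open
demands. This map is well defined by the last property of $F'$. It sends each
edge of $\Gamma_t$ to the same demand in $\widehat\Gamma$, and the demands of
$B_t\setminus R$ become loops. Hence every edge of $I_t$ has its endpoints
connected in $\widehat\Gamma$ by $B_t\cap R$. An acyclic set spanned by $j(t)$
edges has at most $j(t)$ elements, so $|I_t|\le j(t)$. By~\eqref{eq:j},
\[
 \sigma\sum_{i\in I}d_i=\int|I_t|\,dt\le K\Pi .
\]
Adding $L$, the bound~\eqref{eq:gluecost}, and $K\Pi/\sigma$
proves~\eqref{eq:kept}.
\end{proof}

The edge set constructed in this proof is used only to bound $\SF(D\setminus N)$.
The algorithm needs nothing from the run except $N$. On the path from the
introduction, $\Gamma_0$ is itself a path. Every demand is then charged, and
those with tiny penalties are rejected almost at once.

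\section{Penalties and outliers: completing the guarantees}\label{sec:finish}
Assume a $(2-\eta)$-approximation for Steiner forest. Let $\mathcal A$ perform the
selection run, reject $N$, and connect $D\setminus N$ with that approximation.

\begin{proof}[Proof of Theorem~\ref{thm:results}, parts 1 and 2]
Take $\sigma=\eta/16$ and $K=4/\eta$. By Theorem~\ref{thm:select}, the cost of
$\mathcal A$ is at most
\[
 \Bigl[(2-\eta)(1+2\sigma)+\frac1K\Bigr]c(F)
 +\Bigl[2\Bigl(4+\frac1\sigma\Bigr)K+2\Bigr]\pi(R)
\]
for every solution $(F,R)$. The first coefficient is at most
$2-\eta+\eta/4+\eta/4=2-\eta/2$. The second is
$128/\eta^2+32/\eta+2\le162/\eta^2$. Theorem~\ref{thm:transfer} applies with
$a=\eta/2$ and $b=162/\eta^2$, and
\[
 \frac{a^2}{13b}=\frac{\eta^4}{4\cdot13\cdot162}=\frac{\eta^4}{8424}.
\]
Additive penalties are a special case of monotone submodular penalties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:results}, part 3]
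If the zero-length edges connect all but $q$ demands, return a spanning forest of
them. Otherwise $L_q$ lies between the least positive edge length and $c(E)$. We
can therefore list polynomially many powers of two, one of which satisfies
$L_q\le\Lambda\le2L_q$. For each listed $\Lambda$, run $\mathcal A$ with the given
$\sigma$, with $K=1$, and with $\pi(A)=\sigma^2\Lambda|A|/q$. Return the shortest
forest among the runs with $|N|\le(2+\sigma^{-2})q$.

For the correct $\Lambda$, the optimal forest gives a solution with $L=L_q$ and
$\Pi\le\sigma^2\Lambda\le2\sigma^2L_q$. Inequality~\eqref{eq:rejected} yields
$\sigma^2\Lambda|N|/q\le\Lambda+2\sigma^2\Lambda$, so this run meets the bound on
$|N|$. Inequality~\eqref{eq:kept} yields
\[
 \SF(D\setminus N)\le(1+4\sigma+8\sigma^2)L_q\le(1+12\sigma)L_q .\qedhere
\]
\end{proof}

\appendix
\section{Moat growth: the pruning bound}\label{app:glue}
We prove Lemma~\ref{lem:glue}. Call two vertices \emph{linked} if some purchase
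merges their two components and, just before that purchase, both are terminals of
open demands. The terminals of a joined demand are linked. So are any two distinct
vertices described in the second item of the lemma, because components start as
singletons and closed demands never reopen. It suffices to connect all linked
vertices.

\paragraph{The retained edges.}
Call a bought edge \emph{useful} if its endpoints lay in different groups just
before its purchase. Contract each connected component of $(V,H)$ to a node. The
useful edges form a forest $T$ on these nodes. At any moment, each group is a
subtree of $T$, spanned by the useful edges bought so far.

Let $Z$ be the union of the paths in $T$ between linked vertices. Then $H\cup Z$
connects all linked vertices. Two vertices lie in one group as soon as they become
linked, so their path is fully bought by then. Equivalently, while some edge of
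their path is still unbought, both are terminals of open demands.

\paragraph{The degree count.}
Fix a time $t$ at which no event occurs. The edges of $Z$ that are not yet bought
form a forest $Z_t$ on the current groups. Consider a leaf of $Z_t$. Its edge lies
on the path in $T$ between two linked vertices. After the groups are contracted,
this path becomes a path of $Z_t$, and the leaf must be one of its ends. The leaf
thus contains a terminal of an open demand, and hence an active component.

So every group without an active component has degree zero or at least two in
$Z_t$. The nonisolated nodes of a forest have average degree less than two. It
follows that the degrees of the groups with an active component sum to at most
$2g_H(t)$.

An edge of $Z$ that leaves an active component is not yet bought. It contributes
to the degree of the group containing that component. Using equality
in~\eqref{eq:packing},
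\[
 c(Z)=\sum_Sy_S\,|\delta(S)\cap Z|
 =\int\sum_{S\in\mathcal M_t}|\delta(S)\cap Z|\,dt
 \le2\int g_H(t)\,dt .
\]
For $H=\varnothing$, the groups are the components, so the last integral is $Y$.
In that case the record of the run determines $Z$ directly.\qed

\section{Implementation and bit complexity}\label{app:time}
We use the fact that a rational submodular function, given by a value oracle, can
be minimized in deterministic polynomial time~\cite{GLS}. This computes a
maximizer of $\varphi$. It also computes $Q$ and $N$: a demand belongs to the
maximal tight set exactly when the minimum slack over sets containing it is zero.

\paragraph{The next event.}
Each run has at most $n-1$ purchases, $k$ deadlines, and $k$ enlargements of its
maximal tight set. The times of the next purchase and the next deadline are
explicit. The time until a new set becomes tight is
\[
 \min\{f(A)/r(A):A\subseteq D,\ r(A)>0\},
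\]
where $f\ge0$ is the current submodular slack and $r$ is its rate of decrease. In
the certificate run, $r(A)$ counts the active components $S$ with
$D(S)\subseteq A$. In the selection run, $r(A)=|A\cap B_t|$. In both cases $r$ is
supermodular, takes values in $\{0,\dots,n\}$, and has $r(D)>0$.

The discrete Newton method finds this minimum. Start with $A=D$, put
$\theta=f(A)/r(A)$, and minimize the submodular function $f-\theta r$. Stop if the
minimum is zero. Otherwise repeat with the minimizer in place of $A$. Suppose
consecutive values $\theta>\theta'$ have minimizers $A,A'$ with negative minima.
Then
\[
 f(A')-\theta'r(A')<0=f(A)-\theta'r(A),\qquad
 f(A)-\theta r(A)\le f(A')-\theta r(A').
\]
Adding gives $r(A')<r(A)$. Hence at most $n+1$ minimizations are needed.

\paragraph{Number sizes and recursion.}
The duration of each interval between events is an integer combination of earlier
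durations, edge lengths, deadlines, and scaled oracle values, divided by a
positive integer at most $n$. A run has at most $n+2k$ such intervals and involves
polynomially many of these numbers. All durations therefore have a common
denominator of polynomial length. Their sizes are bounded by $\pi(D)$ in the
certificate run and by $\max_i d_i$ in the selection run.

Algorithm $\mathcal B$ makes at most one recursive call at each level and has
depth at most $k$. At every depth, a residual penalty is the difference of two
values of the original oracle. The whole reduction thus uses at most $k+1$
certificate runs, one selection run, one maximization of $\varphi$, and one
Steiner forest computation.

\end{document}
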